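\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand\C{\mathbb C}
\newcommand\B{\mathbb B}
\newcommand\G{\mathbb G}
\newcommand\la{\lambda}
\newcommand\vep{\varepsilon}
\newcommand\demo{\noindent Proof: }
\newcommand\fin{$\blacktriangleright$\medskip}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\numberwithin{equation}{section}

\title{Relative P\'olya inequalities and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract} We give a short proof of the inequalities of
Benelkourchi, Jennane and Zeriahi, which bound the relative volume of a
Borel subset of a ball, in $\C^n$ or in a generic real subspace, by its
relative logarithmic capacity. The proof applies the maximum modulus
principle to a Cauchy integral and then changes variables. It needs no
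potential theory and does not assume the classical inequalities of
P\'olya. It gives the original constant in the complex case and half
the original constant in the real case.

By a separate argument we then show that the best constant in the
complex case has order $n$, whereas the original one has order
$n^{3/2}$.

\section{Introduction}
P\'olya's inequalities bound the area of a plane set and the length of
a linear set in terms of logarithmic capacity (cf.\ [Ra 1]).
Benelkourchi, Jennane and Zeriahi extended them to subsets of balls in
$\C^n$ and in its generic subspaces ([Be-Je-Ze], Theorem 3.1). From
this theorem they derived estimates on plurisubharmonic lemniscates and
on the integrability of the Lelong and Cegrell classes.

Their proof quotes the two classical inequalities and converts them to
relative form by means of the equilibrium measure. It then selects a
good line with two slicing lemmas, one of which rests on a
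symmetrization. It also uses the regularity of the capacity to reduce
to sets with a continuous extremal function.

The purpose of this note is to give a direct proof. Suppose that a
polynomial is small on a set and attains its maximum modulus over the
ball at the origin. We parametrize each slice of the ball issuing from
the origin by the disc, or the segment, of diameter $[0,1]$. This disc
is the superlevel set $\{\re(1/t)\ge1\}$ of the Cauchy kernel. Hence
the Cauchy integral of any of its subsets suffers no cancellation at
the origin, and the maximum principle at that point bounds the measure
of the subset. The bound is the same for all slices, so we can
integrate it without selecting a line. The equilibrium measure, the
symmetrization and the regularization all disappear, and P\'olya's
inequalities are not needed as an input.

Several ingredients are borrowed. The use of lines through a maximum
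point goes back to Brudnyi and Ganzburg ([Br-Ga]) and is also the plan
of [Be-Je-Ze]. The constant $4(n+m)$ below can be deduced from the
multivariate Remez inequality of [Br-Ga] as well. The conclusions of
Lemma 3.2 are known, from [Cu-Dr-Lu] for the disc and from Remez's
inequality for the segment. The two bounded functions in its proof are
those of Ahlfors and Beurling ([Ah-Be]) and of Pommerenke ([Po]), who
used their derivatives at infinity to estimate analytic capacity. What
we add is to evaluate them at the maximum point instead. A Cauchy
integral outside a lemniscate also appears, with an $L^2$ estimate, in
Ransford's recent extension of the area inequality ([Ra 2]).

Finally, in Section 4, which is not needed for the proof, we determine
the order of growth of the best constant in the complex case.

\section{Preliminaries}
We write $\la_k$ for $k$-dimensional Lebesgue measure and $\|P\|_K$ for
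$\sup_K|P|$. A real subspace $\G\subset\C^n$ is {\it generic} if
$\G+i\G=\C^n$. Its real dimension is then $n+m$, where
$m:=\dim_\C(\G\cap i\G)$ is its {\it complex dimension}.

Let $B$ be a closed euclidean ball of $\C^n$ or of a generic subspace.
The {\it relative logarithmic capacity} of a compact set $K\subset B$
is (cf.\ [Al-Ta], [Si])
\begin{equation}
T_B(K):=\inf\{\|P\|_K^{1/d}\ ;\ P\in\C[z],\ \deg P=d\ge1,\
\|P\|_B=1\}.
\label{eq:T}
\end{equation}
As in [Be-Je-Ze], it is extended to Borel sets by Siciak's formula
$T_B(K)=\exp(-\max_BV_K^*)$, which agrees with (\ref{eq:T}) on compact
sets ([Si]). Here $V_K^*$ is the regularized upper envelope of the
plurisubharmonic functions $u\le\log^+|z|+O(1)$ on $\C^n$ with $u\le0$
on $K$. The only property of this extension that we use is the evident
one that it increases with $K$.

We shall use twice the following elementary fact: for $s>0$ and
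$t\in\C\setminus\{0\}$,
\begin{equation}
\re\frac1t\ge s\iff\Bigl|t-\frac1{2s}\Bigr|\le\frac1{2s}.
\label{eq:disc}
\end{equation}

\section{Relative P\'olya inequalities}
The following is Theorem 3.1 of [Be-Je-Ze], where the second inequality
is stated with the constant $8(n+m)$.

\begin{thm}
1) If $\B\subset\C^n$ is a closed euclidean ball and $K\subset\B$ is a
Borel set, then
\begin{equation}
\frac{\la_{2n}(K)}{\la_{2n}(\B)}\le c_n\,T_\B(K)^2,
\qquad c_n:=\frac{4^n(n!)^2}{(2n-1)!}.
\label{eq:C}
\end{equation}
2) If $B$ is a closed euclidean ball of a generic subspace
$\G\subset\C^n$ of complex dimension $0\le m\le n-1$ and $K\subset B$
is a Borel set, then
\begin{equation}
\frac{\la_{n+m}(K)}{\la_{n+m}(B)}\le4(n+m)\,T_B(K).
\label{eq:R}
\end{equation}
\end{thm}

We begin with one variable. Put $D_1:=[0,1]$ and
$D_2:=\{t\in\C\ ;\ |t|^2\le\re t\}$, the disc of diameter $[0,1]$.

\begin{lem}
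Let $\delta\in\{1,2\}$, $d\ge1$ and $0\le\vep<1$. Let $p\in\C[t]$ have
degree at most $d$, with $|p(0)|=1$ and $|p|\le\vep^d$ on a compact set
$E\subset D_\delta$.\\
1) If $\delta=2$, then $\la_2(E)\le\pi\vep^2$.\\
2) If $\delta=1$, then $\la_1(E)\le4\vep$.
\end{lem}

\demo Note that $0\notin E$, and assume that $A:=\la_\delta(E)>0$. Let
$f$ be holomorphic on $\C\setminus E$ with $|f|\le1$ and $f(\infty)=0$.
Then $pf^d$ is holomorphic off $E$, including at infinity, and its
modulus has upper limit at most $\vep^d$ at each point of $\partial E$.
The maximum principle gives
\begin{equation}
|f(0)|\le\vep.
\label{eq:max}
\end{equation}
We build $f$ from the Cauchy integral
$$F(\zeta):=\int_E\frac{d\la_\delta(t)}{t-\zeta},
\qquad\zeta\in\C\setminus E,$$
which is holomorphic and vanishes at infinity.

1) Given $\zeta$, choose $|\eta|=1$ with $|F(\zeta)|=\eta F(\zeta)$. By
(\ref{eq:disc}), the set of $t$ such that $\re(\eta/(t-\zeta))\ge s$
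has area $\pi/(4s^2)$. Hence
$$|F(\zeta)|=\int_E\re\frac{\eta}{t-\zeta}\,d\la_2(t)
\le\int_0^\infty\min\Bigl(A,\frac{\pi}{4s^2}\Bigr)ds=\sqrt{\pi A}.$$
By (\ref{eq:disc}) again, $\re(1/t)\ge1$ on $E$, so $|F(0)|\ge A$.
Taking $f:=F/\sqrt{\pi A}$ in (\ref{eq:max}) gives
$\sqrt{A/\pi}\le\vep$.

2) Here $|\im F(\zeta)|=\int_E|\im\zeta|\,|t-\zeta|^{-2}dt\le\pi$. Thus
$\re e^{-F/2}\ge0$, and we may take $f:=(1-e^{-F/2})/(1+e^{-F/2})$.
Since $1/t$ decreases, $F(0)\ge\int_{1-A}^1dt/t=-\log(1-A)$. So
(\ref{eq:max}) gives
$$\vep\ge\frac{1-\sqrt{1-A}}{1+\sqrt{1-A}}
=\frac{A}{(1+\sqrt{1-A})^2}\ge\frac A4,$$
as claimed. \fin

\noindent\underline{Proof of the theorem:} Write $B=\B$ in the complex
case. Lebesgue measure is inner regular and $T_B$ is increasing, so we
may take $K$ compact and nonempty. Let $P$ have degree $d\ge1$ with
$\|P\|_B=1$, and put $\vep:=\|P\|_K^{1/d}$. By (\ref{eq:T}), it
suffices to prove both inequalities with $\vep$ in place of $T_B(K)$.
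Both constants exceed $1$, so we may assume $\vep<1$.

Choose $a\in B$ with $|P(a)|=1$. In the complex case the maximum
principle lets us take $a\in\partial\B$. Translate so that $a=0$. For
every $w\in\C^n$, the lemma then applies to
$$p(t):=P(tw),\qquad E_w:=\{t\in D_\delta\ ;\ tw\in K\}.$$

1) After a unitary map and a dilation, $\B=\{|z|^2\le\re z_1\}$. For
$y\in\C^{n-1}$ put $\rho(y):=(1+|y|^2)^{-1}$ and
$w(y):=\rho(y)\,(1,y)$. Every $z$ with $z_1\ne0$ is uniquely of the
form $t\,w(y)$, and it lies in $\B$ exactly when $t\in D_2$. This
change of variables is $(t,y)\mapsto(\rho(y)t,y)$ followed by
$(\zeta,y)\mapsto(\zeta,\zeta y)$, so its real Jacobian is
$\rho^{2n}|t|^{2n-2}$. Put $I:=\int\rho^{2n}d\la_{2n-2}$ (if $n=1$,
there is no variable $y$ and $I=1$). Since $|t|\le1$ on $D_2$, the
lemma gives
\begin{equation}
\la_{2n}(K)=\int_{\C^{n-1}}\rho(y)^{2n}\int_{E_{w(y)}}|t|^{2n-2}\,
d\la_2(t)\,d\la_{2n-2}(y)\le\pi\vep^2I.
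\label{eq:int}
\end{equation}
The same change of variables and Wallis' integral give
$$\la_{2n}(\B)=I\int_{D_2}|t|^{2n-2}d\la_2(t)
=\frac I{2n}\int_{-\pi/2}^{\pi/2}\cos^{2n}\theta\,d\theta
=\frac{\pi I}{2n}\,\frac{(2n)!}{4^n(n!)^2}=\frac{\pi I}{c_n}.$$
Dividing, we obtain (\ref{eq:C}).

2) Put $N:=n+m$. For $y$ in the unit sphere $S$ of $\G$, put
$\rho(y):=\max\{r\ge0\ ;\ ry\in B\}$. Polar coordinates and the lemma
give
$$\la_N(K)=\int_S\rho(y)^N\int_{E_{\rho(y)y}}t^{N-1}dt\,d\sigma(y)
\le4\vep\int_S\rho^Nd\sigma=4N\vep\,\la_N(B),$$
which is (\ref{eq:R}). \fin

\noindent{\bf Remarks:} 1) The proof of (\ref{eq:R}) is valid for any
convex body $B$ of $\G$.

2) Polynomials are only a convenience. Let $u\le\log^+|z|+O(1)$ be
plurisubharmonic on $\C^n$, with $\max_Bu=u(0)=0$ and $u\le\log\vep$ on
$K$. Then (\ref{eq:max}) follows from the maximum principle for the
subharmonic function $u(tw)+\log|f(t)|$, and the rest of the proof is
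unchanged.

3) The complex slicing lemma of [Be-Je-Ze] bounds the relative volume
of $K$ by $c_n/4$ times the relative area of some slice through a given
point of $\partial\B$. It is conjectured there that $n$ can replace
$c_n/4$. This fails for $n\ge2$, where $c_n/4>n$. Indeed, let
$E:=\{t\in D_2\ ;\ |t|\ge r\}$ with $0<r<1$, and
$K:=\{t\,w(y)\ ;\ t\in E,\ y\in\C^{n-1}\}$. In every nondegenerate
slice through $0$, the set $K$ has relative area $4\la_2(E)/\pi$. By
the identity in (\ref{eq:int}), its relative volume is at least
$r^{2n-2}c_n\la_2(E)/\pi$. Letting $r\to1$ shows that $c_n/4$ is
optimal.

\section{Size of the best constant}
We have $c_n\sim2\sqrt\pi\,n^{3/2}$, and the conjecture just mentioned
would have given a constant linear in $n$ in (\ref{eq:C}). Such a bound
holds nevertheless. It improves on $c_n$ only for large $n$, so it does
not replace Section 3.

\begin{thm}
Inequality (\ref{eq:C}) holds with $60n$ in place of $c_n$. It fails
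with any constant smaller than $n$.
\end{thm}

We compare $\log|P|$ with a regularization. The $L^1$ estimate in the
first step is of a standard kind (cf.\ [Gu-Ko-Ze]). The point is to
keep track of the dimension.

\medskip
\demo Let $\B$ be the unit ball. The set $\{z\in\B\ ;\ |z_1|\le r\}$
has relative volume $1-(1-r^2)^n$ and relative capacity at most $r$.
Letting $r\to0$ proves the second assertion.

For the first, take $K,P,d,\vep,a$ as in Section 3, without
translating. The cases $\vep=0$ and $\vep>1/7$ are trivial, so let
$s:=7\vep\in(0,1]$. Put
$$u:=\frac1d\log|P|,\qquad v(z):=\int_{\C^n}u(z+sg)\,d\gamma_n(g),
\qquad d\gamma_n:=\pi^{-n}e^{-|g|^2}d\la_{2n}.$$
Since $u$ is subharmonic, $v\ge u$.

1) By Jensen's formula on the complex lines through a point $y$, the
mean of $u$ over the sphere of centre $y$ and radius $r$ has slope at
most $1$ as a function of $\log r$. By Gauss' formula, the mass of
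$\Delta u$ on $y+\B$ is therefore at most the area $2n\la_{2n}(\B)$ of
the unit sphere. So the mean $h(y)$ of $u$ over $y+\B$ is a continuous
function with $\Delta h\le2n$ in the sense of distributions. Thus
$|y|^2/2-h(y)$ is subharmonic, and
\begin{equation}
\frac1{\la_{2n}(\B)}\int_\B(v-u)\,d\la_{2n}
=\int h(sg)\,d\gamma_n(g)-h(0)\le\frac{ns^2}2.
\label{eq:L1}
\end{equation}

2) Fix $z\in\B$ and write $a=z+\tau\xi$ with $|\xi|=1$ and
$0\le\tau\le2$. The polynomial $q(\zeta):=P(z+\zeta\xi)$ satisfies
$|q(\tau)|=1$. For each of its roots $b$ and each $r>0$ we have
$|\tau-b|\le(1+2/r)\max(r,|b|)$. Hence the mean of $d^{-1}\log|q|$ over
$|\zeta|=r$ is at least $-\log(1+2/r)$. We apply the submean inequality
in the variables orthogonal to $\xi$, then the concavity of the
logarithm together with $\int|\zeta|^{-1}d\gamma_1=\sqrt\pi$, to get
$$v(z)\ge\frac1d\int_\C\log|q(s\zeta)|\,d\gamma_1(\zeta)
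\ge-\int_\C\log\Bigl(1+\frac2{s|\zeta|}\Bigr)d\gamma_1(\zeta)
\ge\log\frac s{s+2\sqrt\pi}.$$

3) On $K$ we have $u\le\log(s/7)$, and so
$v-u\ge\log\bigl(7/(1+2\sqrt\pi)\bigr)>0.43$. Since $v-u\ge0$ on $\B$,
(\ref{eq:L1}) shows that the relative volume of $K$ is at most
$49n\vep^2/0.86\le60n\vep^2$. \fin

\noindent AMS classification: 32U20, 32U05, 30C85, 41A17.
\end{document}
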